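# A Simpler Proof that Power Law Random Graphs Satisfy the Four Metric Properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borassi, Crescenzi and Trevisan reduced the average-case analysis of several algorithms for metric quantities to four properties of the input graph. Their main theorem states that these properties hold asymptotically almost surely in the Configuration Model and in Rank-1 Inhomogeneous Random Graphs, for every power law exponent $\beta>1$ other than $2$ and $3$.

We give a shorter, self-contained proof. It treats all the models together, and it replaces the coupling with a branching process by a one-step drift inequality. The printed statement needs three amendments. We prove the amended theorem, and we show that none of the amendments can be dropped.

## 1 Introduction.

Many heuristics for the diameter, the radius and closeness centrality are much faster on real networks than in the worst case. Borassi, Crescenzi and Trevisan [5] explain this through the number $\tau_s(k)$ of steps that a breadth-first search from $s$ needs to reach a level with more than $k$ vertices. They isolate four properties, analyze the algorithms under these properties, and show that power law random graphs satisfy them. This last step is the long part of their work.

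Its main difficulty is the probability that a search stays thin for many steps. In [5], the search is coupled with a branching process, which is then conditioned on survival and on extinction. The coupling can fail with a probability much larger than the one being estimated, so the search is restarted after each failure, and an induction controls the restarts. Most of the estimates are proved separately for the two families of models.

Our proof rests on three observations.

1. **One step is enough.** A single potential function of the current level contracts in expectation at the correct rate. The inequality tolerates an error $o(1)$ at each step, so collisions need no treatment of their own (Lemma 5).
2. **The models share an interface.** If a level is measured by its free weight, the same elementary estimates describe both families (Lemmas 1 and 3).
3. **Counting can be done by sampling.** To count vertices of some kind, we search from randomly chosen roots, so few that most of the graph stays hidden.

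We use only the inequalities of Markov, Chebyshev, Jensen and Chernoff, and basic facts on generating functions.

### 1.1 Related Work.

The closest work is [5], which contains the only earlier proof that we know. We keep its division into small and big neighborhoods, its birthday argument for Property 2, and its picture of a core with pendant paths for $\beta<2$. We use none of its lemmas.

The growth of big neighborhoods goes back to [7, 9, 11], and the role of the hubs for $\beta<2$ to [8]. Thin neighborhoods determine the diameter in [4, 9], and they are estimated through branching processes in [6, 12]. Both terms of our potential are classical for branching processes: the first is a perturbation of the eigenfunction $wq^{w-1}$ behind the $Q$-process [3], and the second is a harmonic moment [10]. What we add is their combination into a drift inequality that holds in the graph itself. The sampling lemma is folklore. Recent bounds on the diameter for general degrees [1] and for infinite mean [2] do not address the four properties.

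### 1.2 Structure of the Paper.

Section 2 states the properties. Section 3 defines the models and states the theorem, which is proved in Section 4. Section 5 contains the counterexamples to the printed statement, and Section 6 concludes.

## 2 The Four Properties.

Let $\Gamma^\ell(s)$ and $N^\ell(s)$ be the sets of vertices at distance exactly $\ell$ and at most $\ell$ from $s$. Put $\gamma^\ell(s)=|\Gamma^\ell(s)|$ and $\tau_s(k)=\min\{\ell:\gamma^\ell(s)>k\}$. The degree of $s$ is $\gamma^1(s)$. The properties refer to the vertices of the giant component, and $x,y,z\in(0,1)$ are fixed.

The typical time $T(d\to n^x)$ is $1$ if $d>n^x$, and otherwise it is given by Table 1. The constants $\nu$ and $\eta(1)$ are defined in Section 3.1.

| Regime | $T(d\to n^x)$ | $c$ |
|---|---|---|
| $1<\beta<2$ | $2$ | $n^{-(2-\beta)/(\beta-1)}$ |
| $2<\beta<3$ | $1+\log_{1/(\beta-2)}\dfrac{\log n^x}{\log\max(d,2)}+B$ | $\eta(1)$ |
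| $\beta>3$ | $1+\log_\nu(n^x/d)$ | $\eta(1)$ |

*Table 1: here $B=0$ if $x<\frac1{\beta-1}$; otherwise $B$ is a constant depending on $x$ and $\beta$.*

**Property 1.**

- (i) Every $s$ of degree $d>n^\varepsilon$ has $\tau_s(n^x)\le(1+\varepsilon)(T(d\to n^x)+1)$.
- (ii) For every $\alpha$, there are $O(nc^{\alpha-x})$ vertices $s$ with $\tau_s(n^x)\ge(1+\varepsilon)(T(\deg s\to n^x)+\alpha)$.
- (iii) For every integer $\alpha\ge1$ with $nc^{\alpha-x}>1$, there are $\Omega(nc^{\alpha-x})$ vertices $s$ with $\tau_s(n^x)\ge(1-\varepsilon)(T(1\to n^x)+\alpha)$.

**Property 2.** If $x+y>1+\varepsilon$, then $\operatorname{dist}(s,t)<\tau_s(n^x)+\tau_t(n^y)$ for all $s,t$.

**Property 3.** Let $z\le y<x$, and put $U_\alpha=\{t:\tau_t(n^z)\ge\alpha\}$. For every $s$ and every integer $\alpha$, at most $|U_\alpha|n^{x+y+\varepsilon-1}+n^\varepsilon$ vertices $t\in U_\alpha$ satisfy
$$\operatorname{dist}(s,t)<\tau_s(n^x)+\tau_t(n^y)-2.\tag{1}$$

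**Property 4.** Let $b=\max(1,\beta-1)$. The number of vertices of degree greater than $d\ge1$ is $O(n/d^b)$. It is $\Omega(n/d^b)$ for $d$ up to a small constant times $n^{1/b}$.

These statements differ from the printed ones in three respects.

- *The function $T$.* In [5], $T$ is introduced as the mean of $\tau_s$ over a degree class, and the proof then uses closed forms. We take the closed forms as the definition, and we prove that they give the mean on every class of linear size. On very small classes, the version with means is false (Section 5).
- *The ranges of the lower bounds.* No ranges are printed, but the counts are zero when $\alpha$ or $d$ is too large. For real $\alpha$, rounding up gives $\Omega(nc^{\alpha+1-x})$, which is the bound applied in [5].
- *Property 3.* It is printed with the hypothesis $x+y\ge1+\varepsilon$, which makes it trivially true. We prove it also for $x+y\le1$, where it is used. In this range, the term $n^\varepsilon$ is needed, and the upper limit on $\tau_t(n^z)$ that [5] allows in the definition of the set must be removed (Section 5). The applications in [5] use only sets $U_\alpha$ with at least $n^{2\varepsilon}$ elements.

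## 3 Validity of the Properties in Random Graphs: Overview.

An event holds *a.a.s.* if its probability is $1-o(1)$, and *w.h.p.* if its probability is $1-n^{-\omega(1)}$.

**Theorem.** *Fix $\varepsilon>0$. In each of the models below, a.a.s. there is a unique component of linear size, and it satisfies Properties 1–4. Moreover, the mean of $\tau_s(n^x)$ over any $\Omega(n)$ of its vertices is $(1+o(1))T(1\to n^x)$.*

### 3.1 The Models.

The $n$ vertices have positive integer weights $\rho_v$, with sum $M$. We write $\rho(S)$ for the weight of a set $S$, and $v^*$ for a heaviest vertex. The number of weights that are at least $u\ge1$ is $O(nu^{1-\beta})$, and it is $\Omega(nu^{1-\beta})$ for $u$ up to a small constant times $n^{1/(\beta-1)}$. Random weights are handled by conditioning on them.

In the **Configuration Model** (CM), $v$ has $\rho_v$ stubs, and all stubs are paired uniformly at random. In a **Rank-1 Inhomogeneous Random Graph** (IRG), each edge $uv$ is present independently with probability $f(\rho_u\rho_v/M)$. Here $f$ is nondecreasing, $f(t)=t+O(t^2)$ at $0$, and $1-f(t)=o(t^{-k})$ at infinity for every $k$. The Chung–Lu and Norros–Reittu models are examples.

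For $\beta>2$, the empirical law of the weights converges to a law $\lambda$. Let $\lambda^*(k)$ be proportional to $k\lambda(k)$. We define a random variable $\xi$ as follows:

- in the CM, it is a $\lambda^*$-variable minus $1$;
- in IRG, it is the sum of a Poisson(1) number of independent $\lambda^*$-variables.

Let $g$ be its generating function, and let $\nu$ be its mean, which is infinite for $\beta<3$. We assume $\nu>1$. In the CM we also assume $\lambda(1)>0$, since Property 1 refers to vertices of degree $1$. Then $g(0)>0$, $g$ has a unique fixed point $q\in(0,1)$, and $\eta(1):=g'(q)\in(0,1)$.

These are the constants of [5], where $\nu$ is called $M_1(\mu)$. In the CM, $\xi$ has their residual law $\mu$. In IRG, the generating functions of $\xi$ and $\mu$ are the two compositions of $e^{t-1}$ with that of $\lambda^*$, so their derivatives at corresponding fixed points agree.

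For $\beta<2$, we make the nondegeneracy assumptions used in the proof in [5]. A positive fraction of the weights equal $1$. In the CM, a positive fraction equal $2$. In IRG, $f(\rho_{v^*}/M)$ is bounded away from $1$.

Summing the tail bounds gives the following facts.

- $M=\Theta(n^\kappa)$, where $\kappa=\max(1,\frac1{\beta-1})$.
- For a suitable constant $K$ and $u$ in the above range, the *shell* $\{v:u\le\rho_v<Ku\}$ has $\Theta(nu^{1-\beta})$ vertices.
- If $\beta>2$, the moments of the weights of order less than $\beta-1$ converge, and any $n^{1-\Omega(1)}$ vertices have weight $M^{1-\Omega(1)}$.
- If $\beta<2$, then $\rho_{v^*}=\Theta(M)$, $M=\Theta(n/c)$, and the weights up to $u$ sum to $O(nu^{2-\beta})$.

### 3.2 Plan of the Proof.

For $\beta>2$, a search grows predictably once its free weight exceeds a power of $\log n$. Before that, it stays alive and thin for $\ell$ steps with probability about $c^\ell$. For $\beta<2$, a search follows a bounded path of light vertices and then reaches $v^*$. In both regimes, Property 3 follows from a moment bound: joining $h+1$ separate searches takes $h$ unlikely edges.

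## 4 Validity of the Properties in Random Graphs: Formal Proof.

We may assume that $\varepsilon$ is small. Throughout, $\delta>0$ is a constant that is small in terms of $\varepsilon,x,y,z$ and the model. The constants hidden in $O(\delta)$ do not depend on $\delta$.

### 4.1 Probabilistic Preliminaries.

We reveal the graph adaptively, by pairing stubs or by testing pairs of vertices. To *open* a vertex is to reveal all its edges. A vertex is *discovered* if it is the root of a search or an endpoint of a revealed edge. The *free weight* of a vertex is its number of unpaired stubs in the CM, and its weight in IRG.

All estimates are conditional on what has been revealed. The vertices opened earlier, even partly, will always have total weight $M^{1-\Omega(1)}$.

**Lemma 1.** *Let $F$ be a set of free weight $w$, with $w=o(M)$ if $\beta>2$. Let $S$ be disjoint from $F$, and let $X$ be the number of vertices of $S$ that receive a new edge when $F$ is opened.*

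*(a) Distinct vertices $v_1,\dots,v_k\in S$ all receive one with probability at most $\prod_i Aw\rho_{v_i}/M$. Here $A=O(1)$, and $A=1+o(1)$ if $\beta>3$. Hence, for $\theta\ge1$,*
$$\mathbb E\,\theta^X\le e^{(\theta-1)\Lambda},\qquad\text{where }\Lambda=\sum_{v\in S}\min(1,Aw\rho_v/M).$$

*Suppose now that $F$ and $S$ are unopened, and that $S$ has free weight $w_S$.*

*(b) Let $w'\le w$ satisfy $w'\rho_v\le\delta M$ for all $v\in S$, and put $\Lambda'=w'w_S/M$. Then $X\ge(1-O(\delta))\Lambda'$, except with probability $2e^{-\Omega(\delta^2\Lambda')}$.*

*(c) If $ww_S\ge Mn^{\delta}$, then $X\ge1$ w.h.p.*

*Proof.* (a) In the CM, $k$ prescribed pairs of free stubs are all matched with probability at most $(M-o(M))^{-k}$, because $k\le\min(w,n)=o(M)$. In IRG, use independence and $f(t)\le At$. If $\beta>3$, all the arguments of $f$ are $o(1)$. For the last claim, expand $\theta^X=\prod_v(1+(\theta-1)\mathbf 1_v)$.

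(b) In IRG, each $v\in S$ receives an edge independently, with probability at least $(1-O(\delta))w'\rho_v/M$. Apply the Chernoff bound.

In the CM, choose $w'\le\delta M$ stubs of $F$ and pair them one at a time. Each step lands on a chosen stub with probability at most $2\delta$. So there are at least $(1-4\delta)w'$ steps, except with probability $e^{-\Omega(\delta w')}$. While fewer than $\Lambda'$ vertices of $S$ have been hit, they weigh at most $\Lambda'\delta M/w'=\delta w_S$. The next step therefore hits a further vertex of $S$ with probability at least $(1-\delta)w_S/M$. Apply the Chernoff bound again.

(c) In the CM, $\mathbb P(X=0)\le(1-w_S/M)^{w/2}$. In IRG, the numbers $t=\rho_u\rho_v/M$, for $u\in F$ and $v\in S$, sum to at least $n^\delta$. If one of them exceeds $n^{\delta/2}$, that edge is present w.h.p. Otherwise $f(t)=\Omega(tn^{-\delta/2})$ for all of them, and $\mathbb P(X=0)\le e^{-\Omega(n^{\delta/2})}$. ∎

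The next lemma turns probabilities into counts.

**Lemma 2.** *Let $\mathcal A$ be a set of vertices determined by the graph. Let $t_1,\dots,t_N$ be independent uniform vertices, with $N=\lceil\pi^{-1}\log^2n\rceil$. Suppose that the graph is revealed in rounds, and that round $i$ looks at $t_i$ and decides an event $E_i$. Suppose that one of the following hypotheses holds w.h.p. for all $i$.*

*(a) $E_i$ has conditional probability at least $\pi$ and implies $t_i\in\mathcal A$. Then $|\mathcal A|\ge n\pi/4$ w.h.p.*

*(b) $E_i$ has conditional probability at most $\pi$ and is implied by $t_i\in\mathcal A$. Then $|\mathcal A|\le4n\pi$ w.h.p.*

*Proof.* In case (a), the Chernoff bound shows that w.h.p. at least $N\pi/2$ samples lie in $\mathcal A$. Given the graph, this number is binomial with mean $N|\mathcal A|/n$. If $|\mathcal A|<n\pi/4$, it is less than $N\pi/2$ with probability at least $1/2$. Case (b) is analogous, with threshold $2N\pi$. ∎

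In the rest of this subsection and in the next two, $\beta>2$.

**Lemma 3.** *Suppose that the discovered vertices have weight $M^{1-\Omega(1)}$. Open a set $F$ of discovered, unopened vertices, of free weight $w$. Let $X$ be the number of newly discovered vertices, and let $Z$ be their free weight afterwards. The following hold uniformly over the past.*

*(a) For fixed $w$, $Z$ converges in law to a sum of $w$ independent copies of $\xi$, and a.a.s. no new edge reaches a previously discovered vertex.*

*(b) For fixed $1<\nu'<\nu$, we have $X\ge(1-\delta)w$ and $Z\ge\nu'w$, except with probability $O(e^{-\Omega(w)})$.*

*(c) W.h.p., $X\le(1+\delta)Aw+\log^2n$.*

*(d) If $\beta>3$, then $\mathbb EZ\le(\nu+o(1))w$. If $\beta<3$ and $0<\theta<\beta-2$, then $\mathbb EZ^\theta=O(w)$.*

*Proof.* (a) The discovered vertices carry an $o(1)$ fraction of the weight, so a.a.s. they are missed. In the CM, the $w$ stubs a.a.s. reach distinct vertices, whose weights are asymptotically independent with law $\lambda^*$. In IRG, the numbers of new vertices of each weight $k$ are independent and asymptotically Poisson$(w\lambda^*(k))$. Large $k$ are uniformly negligible by Lemma 1(a).

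(b) Apply Lemma 1(b), with a sufficiently small parameter, to the undiscovered vertices of weight $k$, for each $k$ up to a large constant. This gives nearly $w\lambda^*(k)$ new vertices of weight $k$. Their free weight is their weight in IRG, and it is at least their total weight minus $w$ in the CM.

(c) Use Lemma 1(a) with $\theta=1+\delta$.

(d) A vertex $v$ is found with probability at most $Aw\rho_v/M$. It contributes at most $\rho_v$ to $Z$, and at most $\rho_v-1$ in the CM. For $\beta<3$, use the subadditivity of $t\mapsto t^\theta$. ∎

A *search* opens, level by level, the vertices that it discovers itself. It agrees with breadth-first search until it meets a vertex discovered before it started. Let $Z_\ell$ be the free weight of level $\ell$ just before that level is opened. The first $\ell+1$ levels weigh at most $2(Z_0+\dots+Z_\ell)$.

We write $Z_\ell(s)$ for the search from $s$ when nothing has been revealed before, and we put
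$$L=(\log n)^{3/\delta},\qquad \sigma_s=\min\{\ell:Z_\ell(s)>L\},\qquad T_1=T(1\to n^x).$$

### 4.2 Big Neighborhoods.

**Lemma 4.** *W.h.p., all $s,t$ with $\sigma_s,\sigma_t\le\log^2n$ satisfy:*

*(a) $\tau_s(n^x)\le\sigma_s+(1+O(\delta))\big(T(Z_{\sigma_s}(s)\to n^x)+1\big)$;*

*(b) $\rho\big(N^{\tau_s(n^x)-2}(s)\big)\le n^{x+\delta}$;*

*(c) if $x+y>1+\varepsilon$, then $\operatorname{dist}(s,t)<\tau_s(n^x)+\tau_t(n^y)$.*

*Proof.* Run the search from $s$ up to the first level $\ell$ with $Z_\ell>n^x/(1-\delta)$, and open that level. By Lemma 3, w.h.p. $\gamma^{i+1}\le2AZ_i+\log^2n$ throughout. From level $\sigma_s$ on, we also have $Z_{i+1}\ge\nu'Z_i$ and $\gamma^{i+1}\ge(1-\delta)Z_i$. Inductively, there are $O(\log^2n)$ levels, and at most $n^{x+o(1)}$ vertices are discovered before each opening. So Lemma 3 applies at every step.

Thus $\tau_s(n^x)\le\ell+1$, which gives (b). For $\beta>3$, the choice $\nu'=\nu^{1-\delta}$ gives (a).

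For $\beta<3$, let $w=Z_i>L$, and apply Lemma 1(b) to the undiscovered part of the shell at $u$. Suppose that $w'\le w$, $w'u=o(M)$, $w'u^{2-\beta}\ge\log^2n$, and that the discovered weight is $o(nu^{2-\beta})$. Then w.h.p.
$$Z_{i+1}\ge\Omega(w'u^{3-\beta})-w .$$
Put $u_0=n^{(1-\delta)/(\beta-1)}$. The discovered weight is $O(w\log^2n)$, so the four conditions hold for both of the following choices.

- While $w\le u_0$, take $w'=\min(w,n^{(\beta-2)/(\beta-1)})$ and $u=w'^{(1-\delta)/(\beta-2)}\ge w$. Then $w'u^{2-\beta}=w'^\delta\ge\log^3n$, and $Z_{i+1}>u=\min(w^{(1-\delta)/(\beta-2)},u_0)$. This proves (a) for $x<\frac1{\beta-1}$.
- Beyond $u_0$, take $w'=w$ and $u=n^\zeta$, where $\zeta=\frac12\min(1-x,\frac1{\beta-1})$. Each step multiplies $Z$ by at least $n^{\zeta(3-\beta)/2}$. So boundedly many further steps suffice, and this bound defines $B$.

For (c), let $\ell_s$ and $\ell_t$ be the first levels with $Z(s)>n^{x-\delta}$ and $Z(t)>n^{y-\delta}$. The upper bound on $\gamma^{i+1}$ gives $\ell_s<\tau_s(n^x)$ and $\ell_t<\tau_t(n^y)$. Reveal the two balls with these radii, without opening their last levels. Either they meet, or Lemma 1(c) joins their last levels w.h.p. In both cases, $\operatorname{dist}(s,t)\le\ell_s+\ell_t+1$. ∎

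### 4.3 Small Neighborhoods.

The next lemma is the central step. One term of its potential controls bounded levels, and the other controls large ones.

**Lemma 5.** *Fix $c<c_+<1$, and $p>0$ with $\nu^{-p}<c$. (Any $p>0$ will do if $\beta<3$.) Start a search when the discovered weight is $M^{1-\Omega(1)}$. For $k\le L$ and $\ell\le\log^2n$,*
$$\mathbb P(1\le Z_i\le k\text{ for all }i\le\ell)=O(k^pc_+^\ell).$$

*Proof.* Choose $r\in(q,1)$ with $c_1:=g'(r)<c_+$, and note that $g(r)\le r$. Put $R(w)=wr^w$ and $H(w)=w^{-p}$, with $H(0)=0$. Consider one step, from $w\ge1$ to $Z$.

Choose $\nu'<\nu$ with $\nu'^{-p}<c$. By Lemma 3(b), there is a constant $w_0$ such that
$$\mathbb EH(Z)\le(\nu'w)^{-p}+O(e^{-\Omega(w)})\le cH(w)\qquad\text{for }w>w_0 .$$

For fixed $w$, Lemma 3(a) gives $\mathbb ER(Z)\to wr\,g'(r)g(r)^{w-1}\le c_1R(w)$. For large $w$, Lemma 3(b) gives $\mathbb ER(Z)=O(e^{-\Omega(w)})$, which is negligible compared with $H(w)$. Together these give
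$$\mathbb ER(Z)\le c_1R(w)+o(1)H(w),\qquad\text{uniformly in }w\ge1.$$

Let $V=R+\zeta H$, where $\zeta=\frac12(c_+-c_1)\min_{1\le w\le w_0}R(w)$. We claim that, for large $n$,
$$\mathbb EV(Z)\le c_+V(w).$$
For $w>w_0$, this follows by combining the two displayed bounds. For $w\le w_0$, the left side is at most $c_1R(w)+o(1)+\zeta\le c_+R(w)$.

Finally, $V$ is bounded, and $V\ge\zeta k^{-p}$ on $[1,k]$. Iterate the inequality, killing the search when it leaves $[1,k]$. ∎

**The giant component.** By Lemma 5, w.h.p. every $s$ either has $\sigma_s\le\log^2n$ or lies in a component of weight less than $L^2$. By Lemma 4(c), the vertices of the first kind form a single component, which we call the giant.

Hence a search that reaches free weight above $L^2$ *certifies* that its root is in the giant. Iterating Lemma 3(b) gives:

**(S)** *A search whose current level has free weight $w$ certifies its root, after opening further weight at most $L^3$, except with probability $O(e^{-\Omega(w)})$. It does so with probability $\Omega(1)$ for every $w\ge1$.*

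For the second claim, Lemma 3(a) and $\nu>1$ let us first reach a large constant in boundedly many steps.

**Lemma 6.** *For $0<c_-<c$, there are constants $m,k$ with the following property. Let $a\le\log^2n$ be a positive multiple of $m$, and suppose that $n^{1-\Omega(1)}$ vertices are discovered. With probability $\Omega(c_-^a)$, the search from a uniform vertex $t$ shows that $1\le Z_i(t)\le k$ for all $i\le a$, and certifies $t$. It opens weight $O(L^3)$.*

*Proof.* Fix $j\ge1$ with $\mathbb P(\xi=j)>0$, and let $g_i$ be the $i$-th iterate of $g$. Consider the branching process with offspring $\xi$, started from $w$ individuals. The event that one individual of generation $m-1$ has $j$ children, and the others have none, has probability
$$\mathbb P(\xi=j)\,w\,g_m(0)^{w-1}\prod_{i=1}^{m-1}g'(g_i(0))>0 .$$
Since $g_i(0)\to q$, the $m$-th root of this quantity tends to $c$. So we can fix $m$, and then $k$, such that the process goes from $j$ to $j$ in $m$ steps, without exceeding $k$, with probability greater than $c_-^m$. After increasing $k$, it also goes from some $w$ with $\lambda(w)>0$ to $j$ in this way, with positive probability.

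By Lemma 3(a), each block of $m$ steps of the search has the same probability up to $o(1)$. This remains true if we require the block to avoid the vertices discovered earlier. Multiply over the $a/m$ blocks, and finish with (S). ∎

**Lemma 7.** *There is $\varepsilon'>0$, depending only on $\varepsilon$, $x$ and the model, such that the following holds for every constant $k$ and every $a\le\log^2n$. Given the search from $s$ up to level $a$, with $Z_0,\dots,Z_a\le k$, the probability that $\tau_s(n^x)\le a+(1-\varepsilon)T_1$ is $O(e^{-\varepsilon'T_1})$.*

*Proof.* Kill the search after it exceeds $n^x/(3A)$. By Lemma 3(c), it suffices to bound the probability that $Z_{a+i}>n^x/(3A)$ for some $i\le(1-\varepsilon)T_1$.

If $\beta>3$, Lemma 3(d) gives $\mathbb EZ_{a+i}\le k(\nu+o(1))^i\le n^{x-\varepsilon x/2}$.

If $\beta<3$, Lemma 3(d) and Jensen's inequality give $\mathbb E\big[Z_{a+i+1}^{\theta^{i+1}}\mid Z_{a+i}\big]\le(CZ_{a+i})^{\theta^i}$ for a constant $C$. Hence $\mathbb EZ_{a+i}^{\theta^i}=O(1)$. For $\theta$ close to $\beta-2$, we have $\theta^i\ge(\log n)^{\varepsilon/2-1}$.

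In both cases, apply Markov's inequality and sum over $i$. ∎

### 4.4 The Case $1<\beta<2$.

Call a vertex *light* if its weight is at most $n^\delta$, and *heavy* otherwise. By Lemma 1(c), w.h.p. every other heavy vertex is adjacent to $v^*$. We call the component of $v^*$ the giant. We start with a lemma on degrees, which we state for all $\beta$.

**Lemma 8.** *Let $\bar d_v=\rho_v^{1/\kappa}$. There is a constant $C$ such that the following holds for an undiscovered $v$, when the opened weight and the number of discovered vertices are polylogarithmic. First, $\mathbb P(\deg v>C\bar d_v+k)\le e^{-k}$. Second, except with probability $Ce^{-\bar d_v/C}$, the search from $v$ shows that $\deg v\ge\bar d_v/C$ and certifies $v$. (For $\beta<2$, a certificate is that $v$ is heavy or has a heavy neighbor.)*

*Proof.* For $\beta>2$, use Lemma 1(a) with $\theta=e$, Lemma 3(b), and (S).

For $\beta<2$, split the sum in Lemma 1(a) at weight $M/\rho_v$. This gives $\Lambda=O(\rho_v^{\beta-1})$, and hence the first claim. For the second, fix a small constant $\delta_0$, and put $w'=\min(\rho_v,\delta_0M/K)$. Apply Lemma 1(b) to the unopened vertices other than $v$ in the shell at $u=\delta_0M/(Kw')$. We may assume that $\bar d_v$ is large, and then $\Lambda'=\Omega(w'nu^{2-\beta}/M)=\Omega(\rho_v^{\beta-1})$. If $v$ is light, this shell is heavy. ∎

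In particular, w.h.p. $\deg v=\Theta(\bar d_v)$ whenever one of these two quantities exceeds a large constant times $\log^2n$.

Now let $t$ be a uniform vertex, $S$ a set of vertices, and $j\ge0$ bounded. A given path of unrevealed edges is present with probability $O(\prod\rho_u\rho_v/M)$, where the product is over its edges. Summing over the paths gives
$$\mathbb P\big(\exists\text{ path }t=v_0,\dots,v_j\in S\text{ with }v_0,\dots,v_{j-1}\text{ light}\big)\le n^{O(\delta)-1}c^j\rho(S).\tag{2}$$

**Lemma 9.** *A.a.s., every $s$ in the giant is at bounded distance $j_s$ from the set of heavy vertices, and:*

*(a) $|N^{j_s}(s)|\le n^{O(\delta)}$ and $\tau_s(n^x)\in\{j_s+1,j_s+2\}$;*

*(b) all weights in $N^{\tau_s(n^x)-2}(s)$ are $O(M^x)$, and they sum to at most $M^{x+O(\delta)}$;*

*(c) $N^{\tau_s(n^x)-1}(s)$ contains a vertex of weight at least $M^{x-O(\delta)}$.*

*All other components have at most $n^{O(\delta)}$ vertices.*

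*Proof.* By (2), there is a constant $J=J(\beta)$ such that a.a.s. no path with $J$ edges is entirely light. Light vertices have degree $O(n^\delta)$. This bounds $j_s$, $|N^{j_s}(s)|$, and the other components. The ball $N^{j_s+2}(s)$ contains the $\Omega(n)$ neighbors of $v^*$, which completes (a).

A vertex in $N^{\tau_s(n^x)-2}(s)$ has all its neighbors in three levels of size at most $n^x$. So its weight is $O(M^x)$, and (b) follows from (a).

If $\tau_s(n^x)=j_s+2$, then $v^*$ satisfies (c). Otherwise, some vertex of $\Gamma^{j_s}(s)$ has degree at least $n^{x-O(\delta)}$, and that vertex satisfies (c). ∎

**Lemma 10.** *A.a.s., for every integer $\alpha\ge1$, at most $n^{1+O(\delta)}c^{\alpha-x}$ vertices of the giant have $\tau_s(n^x)\ge\alpha+2$. If $nc^{\alpha-x}>1$, then $\Omega(nc^{\alpha-x})$ of them do.*

*Proof.* Only boundedly many $\alpha$ matter. The weights that are $O(M^x)$ sum to $O(nc^{-x})$. So the upper bound follows from Lemma 9, from (2) with $j=\alpha$, and from Markov's inequality.

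For the lower bound, let $S$ be a shell of weights $\Theta(M^x)$, low enough that w.h.p. its degrees are at most $n^x$. Then $\rho(S)=\Theta(nc^{-x})$. Count the paths $v_0,\dots,v_\alpha$ with $v_\alpha\in S$, in which $v_0,\dots,v_{\alpha-1}$ have no other edges. We require these vertices to have weights $1,2,\dots,2$ in the CM, and $1,\dots,1$ in IRG.

A given path occurs with probability $\Theta(\rho_{v_\alpha}/M^\alpha)$. In IRG, this uses $\prod_u(1-f(\rho_u/M))=\Omega(1)$. The expected count is therefore $\Theta(nc^{\alpha-x})$, which is a positive power of $n$.

Two distinct paths can occur together only if they share at most their last vertex. In that case, their joint probability is at most $1+o(1)$ times the product of their probabilities. By Chebyshev's inequality, the count is concentrated. The starting points are distinct, they lie in the giant, and they have $\tau_{v_0}(n^x)\ge\alpha+2$. ∎

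### 4.5 Proof of the Theorem.

**Proof that Property 4 holds.** There are $\Theta(n/u^b)$ vertices with $\bar d_v\ge u$. So Lemma 8 and a union bound settle all $d\ge\log^3n$.

For smaller $d$, use Lemma 2 with $\pi=\Theta(d^{-b})$, which takes polylogarithmically many samples. For the upper bound, let $\mathcal A=\{v:\bar d_v\le d/(2C),\ \deg v>d\}$, and open a sample only if it meets the first condition. It is already discovered or lies in $\mathcal A$ with probability at most $n^{-1+o(1)}+e^{-d/2}=O(d^{-b})$. Outside $\mathcal A$, only $O(n/d^b)$ vertices can have degree greater than $d$.

For the lower bound, a sample is undiscovered and has $\bar d_v$ between two large constant multiples of $d$ with probability $\Omega(d^{-b})$. In that case, Lemma 8 shows that it is in the giant and has degree greater than $d$, with probability at least $1/2$. In particular, the giant has linear size. ∎

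**Proof that Property 2 holds.** For $\beta>2$, this is Lemma 4(c). For $\beta<2$, Lemma 9(c) gives vertices within distance $\tau_s(n^x)-1$ of $s$ and $\tau_t(n^y)-1$ of $t$, whose weights have product at least $Mn^\delta$. By Lemma 1(c), w.h.p. any two such vertices are equal or adjacent. ∎

**Proof that Property 1 holds, $\beta<2$.** A vertex of degree greater than $n^\varepsilon$ is heavy, so Lemma 9(a) gives (i). Item (ii) is trivial for $\alpha\le x$. For $\alpha>x$, a vertex counted in (ii) has $\tau_s(n^x)\ge2+\lceil\alpha+2\varepsilon\rceil$, and the factor $c^{2\varepsilon}$ absorbs the $n^{O(\delta)}$ of Lemma 10. Item (iii) is the lower bound of that lemma. ∎

**Proof that Property 1 holds, $\beta>2$.** (i) Let $s$ have degree $d>L^2$. By Lemma 3(c), $\rho_s\ge(1-O(\delta))d/A$. So $\sigma_s=0$ and $T(\rho_s\to n^x)\le T(d\to n^x)+O(\delta)$. Apply Lemma 4(a).

(ii) It suffices to consider integers $\alpha\ge2$. By the previous paragraph, the vertices counted have degree at most $L^2$, so $T(\deg s\to n^x)=(1-o(1))T_1$. By Lemma 4(a), they satisfy $\sigma_s\ge(1+\varepsilon)\alpha+\varepsilon T_1/2$.

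Choose $c_+$ with $c_+^{1+\varepsilon}<c$. Choose $p$ so that $L^pc_+^{\varepsilon T_1/2}\to0$; this is automatic for $\beta>3$, and it holds for small $p$ if $\beta<3$. By Lemma 5, the expected number of such vertices is $o(n)\,c_+^{(1+\varepsilon)\alpha}$. Multiply the counts by $c^{-\alpha}$ and sum over $\alpha$. The sum has mean $o(n)$, so a.a.s. every term is at most $n$.

(iii) Take $c_-<c<c_+$ close to $c$. Let $a$ be the least multiple of $m$ with $a\ge(1-\varepsilon/2)\alpha$. Then $c_-^a=\Omega(c^{(1-\varepsilon/4)\alpha})=\Omega(n^{-1+\varepsilon/4})$. So Lemma 2 can be applied to the searches of Lemma 6, which w.h.p. discover only $n^{1-\Omega(1)}$ vertices in total. W.h.p. we obtain $\Omega(nc_-^a)=\Omega(nc^\alpha)$ vertices of the giant with $Z_0,\dots,Z_a\in[1,k]$.

These vertices have $\tau_s(n^x)>a$, which is enough if $\alpha\ge2T_1/\varepsilon$. For smaller $\alpha$, Lemmas 5 and 7 bound the expected number of them with $\tau_s(n^x)\le a+(1-\varepsilon)T_1$ by
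$$O(nc_+^ae^{-\varepsilon'T_1})=O(nc_-^ae^{-\varepsilon'T_1/2}),$$
provided $c_+/c_-$ is close enough to $1$. Markov's inequality and a union bound over these $O(T_1)$ values of $\alpha$ complete the proof. ∎

**The mean of $\tau_s$.** For $\beta>2$, item (ii) bounds the total excess of the $\tau_s(n^x)$ over $(1+\varepsilon)T_1$ by $O(n)$. Lemma 7, with $a=0$ and $k$ arbitrarily large, shows that only $o(n)$ vertices fall below $(1-\varepsilon)T_1$. For $\beta<2$, $\tau_s(n^x)$ is bounded, and it equals $2$ for all but $o(n)$ vertices of the giant, by Lemma 10 and Property 4. ∎

**Proof that Property 3 holds.** We may assume $x+y\le1$. We work on the a.a.s. event that the conclusions above hold. In particular, all values of $\tau$ are $O(\log n)$, and so are the relevant values of $\alpha$.

Put $r_s=\tau_s(n^x)-2$ and $r_t=\tau_t(n^y)-2$. Then (1) says that $\operatorname{dist}(s,t)\le r_s+r_t+1$. By Lemmas 4(b) and 9(b),
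$$\rho(N^{r_s}(s))\le P:=M^{x+O(\delta)},\qquad\rho(N^{r_t}(t))\le Q:=M^{y+O(\delta)}.$$

If $r_s=-1$, then (1) places more than $n^x$ neighbors of $s$ in three levels around $t$ of size at most $n^y$, which is impossible. If $r_t=-1$, then $\alpha\le1$, $U_\alpha$ is the whole giant, and $t$ is one of the $O(n^x\log n)$ vertices of $N^{r_s}(s)$. This is within the required bound. It remains to bound the number $Y$ of $t\in U_\alpha$ that satisfy (1) with $r_s,r_t\ge0$.

*Seeds.* Membership in $U_\alpha$ is rare because of a small ball $N^a(t)$, which we call the seed of $t$. We define $a$, a number $\pi$, and when a seed is *valid*, in such a way that every $t$ counted by $Y$ has a valid seed, valid seeds weigh at most $Q$, and
$$n\pi\le n^{O(\delta)}(|U_\alpha|+1).\tag{3}$$

Suppose that only $s$ and boundedly many whole or partial seeds have been discovered. Reveal the seed of a uniform $t$ one edge at a time, and give up as soon as the seed is seen to be invalid or too heavy. Otherwise, call $t$ *old*, and stop at once, if the search meets a previously discovered vertex. Call $t$ *fresh* if the search completes without doing so. We will have
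$$\mathbb P(\text{fresh})\le n^{O(\delta)}\pi,\qquad\mathbb P(\text{old})\le n^{O(\delta)}\big(n^{-1}+\pi n^{z-1}\big).\tag{4}$$
The *trivial* seed has $a=0$ and is valid if $\rho_t\le Q$. It satisfies (4) whenever $\pi\ge n^{-O(\delta)}$.

- **$\beta>2$.** Let $\alpha'=\max(0,\alpha-T(1\to n^z))$ and $\pi=c^{\alpha'}$. Property 1(iii), with $\delta$ in place of $\varepsilon$ and with parameter $\alpha'+O(\delta\log n)$, gives (3). By Lemma 4(a), there is an integer $a=\alpha'-O(\delta\log n)$ such that $\sigma_t>a$ on $U_\alpha$. If $a\le0$, use the trivial seed. Otherwise, a seed is valid if $Z_0,\dots,Z_a\in[1,L]$, and it is too heavy once its weight exceeds $L^2$. Lemma 5, with $c_+=c^{1-\delta}$, bounds the fresh case. An old search meets one of $O(L^2)$ vertices of weight at most $L^2$, which has probability $n^{-1+o(1)}$ by Lemma 1(a).

- **$\beta<2$.** If $\alpha\le2$, then $|U_\alpha|=\Omega(n)$, and we use the trivial seed with $\pi=1$. Otherwise, put $a=\alpha-2$ and $\pi=c^{a-z}$, so that Lemma 10 gives (3). A seed is valid if it has at most $n^{O(\delta)}$ vertices, $N^{a-1}(t)$ is light, and $\Gamma^a(t)$ is nonempty with weights $O(M^z)$. Lemma 9 shows that this holds on $U_\alpha$, and (2) bounds the fresh case. An old search reaches one of $n^{O(\delta)}$ discovered vertices. That vertex is either light, or at distance $a$ with weight $O(M^z)$. By (2), this has probability at most $n^{O(\delta)-1}(1+c^aM^z)$, and $c^aM^z=\Theta(\pi n^z)$.

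*The moment bound.* Fix $s$, $\alpha$, $k=\lceil3/\delta\rceil$, and radii $r_0,\dots,r_k\ge0$. Let $t_1,\dots,t_k$ be independent uniform vertices. Let $E$ be the event that $\rho(N^{r_0}(s))\le P$ and that, for every $i$, the seed of $t_i$ is valid, $\rho(N^{r_i}(t_i))\le Q$, and $\operatorname{dist}(s,t_i)\le r_0+r_i+1$.

First, mark $s$ as discovered, and reveal the seeds in turn as above. If $h$ of the $t_i$ are fresh, the revealed graph has $h+1$ components: one contains $s$, and each of the others contains one fresh $t_i$.

Next, open vertices one at a time to reveal $N^{r_0}(s)$, and then $N^{r_i}(t_i)$ for each fresh $t_i$. Leave the last levels unopened, and give up as soon as a weight bound fails. Finally, for the fresh $t_i$, reveal only the edges from $\Gamma^{r_i}(t_i)$ to discovered vertices. On $E$, the $h+1$ components are now connected, so at least $h$ revealed edges have merged two components.

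While we search from $s$, we open weight at most $P$, and a merging edge must end in one of the seeds, which weigh at most $kQ$. Afterwards, we open weight at most $kQ$, and the discovered weight is at most $P+2kQ$. Apply Lemma 1(a) at each opening. The number $X$ of merges then satisfies $\mathbb E\theta^X\le e^{\theta\Lambda}$ for all $\theta\ge1$, where
$$\Lambda=O(PQ/M)\le n^{x+y-1+O(\delta)}.$$
Taking $\theta=1/\Lambda$ gives $\mathbb P(X\ge h)\le e\Lambda^h$, a bound that is trivial if $\Lambda\ge1$. Sum over the possible sets of fresh indices, and use (4) and $z\le x+y$:
$$\mathbb P(E)\le e\Big(n^{O(\delta)}\big(n^{-1}+\pi n^{x+y-1}\big)\Big)^k .$$

Summing over the polylogarithmically many choices of radii bounds the $k$-th moment of $Y/n$ on our event. By Markov's inequality, $Y\le n^{O(\delta)}(1+\pi n^{x+y})$ there, except with probability $n^{-3+o(1)}$. A union bound over $s$ and $\alpha$, together with (3), proves Property 3, and hence the Theorem. ∎

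## 5 Counterexamples to the Printed Statement.

These examples are not used in the proof. They show that the amendments concerning $T$ and Property 3 are necessary.

**$T$ cannot be the mean over a small class.** Take the CM with $\beta=7/2$, $x=0.12$ and $\varepsilon<0.1$. Choose the weights so that each odd value in $[n^{0.1},2n^{0.1}]$ is carried by exactly two vertices, which we call twins. The expected number of loops and double edges at vertices of weight at least $n^{0.1}$ is $o(1)$. So a.a.s. each pair of twins is a degree class.

From one twin in each pair, search for $\ell=\lfloor0.01\log_\nu n\rfloor$ levels, stopping if $Z$ exceeds $n^{0.115}$. By Lemma 3(c,d), a.a.s. at least half of the searches are not stopped, and their roots have $\tau(n^x)\ge\ell$. The opened weight is at most $n^{0.22}$, so a.a.s. none of the other twins is discovered.

The twins of the slow roots have free weight $\Omega(n^{0.2})$. The unopened vertices of weight at least $2n^x$ have free weight $\Omega(n^{0.82})$. By Lemma 1(c), an edge joins the two sets. Thus some class contains one vertex with $\tau(n^x)\le2$ and one with $\tau(n^x)\ge\ell$. The latter violates Property 1(i) if $T$ is the mean of the class.

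**Property 3 needs the additive term.** Let $\beta>2$ and $x+y+\varepsilon<1$, and let $\alpha$ be the maximum of $\tau_t(n^z)$. Items (ii) and (iii) of Property 1 give $|U_\alpha|=n^{o(1)}$, so $|U_\alpha|n^{x+y+\varepsilon-1}<1$. However, (1) holds for $s=t\in U_\alpha$.

**Property 3 fails for sets with an upper limit on $\tau_t$.** Let $\beta>3$ and $u=\frac1{\beta-1}$. For a small $\zeta>0$, put $z=y=u-\zeta$ and $x=u+\zeta$. Let $W=\{t:\tau_t(n^z)\le2\}$ and $s=v^*$. By Lemma 3, a.a.s. $s$ has $\Theta(n^u)$ neighbors and $\tau_s(n^x)\ge3$. All these neighbors lie in $W$ and satisfy (1).

On the other hand, w.h.p. $\deg v\le\rho_v\log^3n$ for all $v$. So each $t\in W$ has a neighbor $v$ with $\rho_t\rho_v\ge R:=n^z/\log^6n$. For $0<\theta<\beta-2$, the expected number of such edges is at most
$$AM^{-1}R^{-\theta}\Big(\sum_v\rho_v^{1+\theta}\Big)^2=O(nR^{-\theta}).$$
Hence a.a.s. $|W|\le n^{u+\zeta(\beta-2)+o(1)}$. Since $2u<1$, we get $|W|n^{x+y+\varepsilon-1}+n^\varepsilon=o(n^u)$ for small $\zeta$ and $\varepsilon$.

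## 6 Conclusions and Open Problems.

The four properties follow from one-step estimates for a search, a potential function, and sampling. For $\beta>2$, the model enters only through Lemmas 1 and 3, so any other model with the same one-step behavior can be treated in the same way.

As in [5], the exponents $\beta=2$ and $\beta=3$ remain open. It would also be interesting to find a multitype version of the potential in Lemma 5, which would be a first step towards inhomogeneous random graphs of higher rank.
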